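\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{con}{Construction}
\def\ma{\mathcal A}
\def\mb{\mathcal B}
\def\mf{\mathcal F}
\def\mg{\mathcal G}
\def\mh{\mathcal H}
\def\mt{\mathcal T}
\def\bs{\setminus}
\def\sd{\mathbin{\triangle}}

\title{\bf Extremal $t$-intersecting families for finite sets with arbitrary $t$-covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest $t$-intersecting families $\mf\subseteq\binom{[n]}k$ with $t$-covering number at least $s$, for large $n$ and all but finitely many triples $(k,t,s)$. Only four types of family compete: three explicit ones, and one inherited from the case $t=1$. For $s-t\le(k-t)/4$ we prove that every extremal family has one of these types. For larger $s$ we either determine the extremal families, or determine the maximum to the precision known for $t=1$. In particular, the threshold in Frankl's problem on critically $(k-d)$-intersecting families is $k=d^2/e-d^{3/2+o(1)}$.
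\end{abstract}

\section{Introduction}

Write $\binom{[n]}k$ for the family of $k$-subsets of $[n]=\{1,\dots,n\}$. A family $\mf$ is \emph{$t$-intersecting} if any two of its members share at least $t$ points. A set meeting every member in at least $t$ points is a \emph{$t$-cover}, and the least size of a $t$-cover is the \emph{$t$-covering number} $\tau_t(\mf)$. We drop $t$ from these terms when $t=1$. Put
$$f(n,k,t,s)=\max\Big\{|\mf|:\mf\subseteq\tbinom{[n]}k\text{ is $t$-intersecting and }\tau_t(\mf)\ge s\Big\},$$
and call a family attaining the maximum \emph{extremal}. The limit
$$c(k,t,s)=\lim_{n\to\infty}f(n,k,t,s)\Big/\binom{n-s}{k-s}$$
exists (Lemma \ref{lower}). The cases $s=t$ and $s=t+1$ are the theorems of Erd\H os--Ko--Rado \cite{EKR} and Hilton--Milner--Frankl \cite{HM,F78}, completed for all $n$ by Ahlswede and Khachatrian \cite{AK1,AK2}.

For $t=1$ and large $k$ and $n$, the cases $s=3,4,5$ were settled by Frankl \cite{F80}, by Frankl, Ota and Tokushige \cite{FOT1}, and by Frankl and Wang \cite{FW}. The problem is governed by $p_b(D)$, the maximum number of $b$-element covers of a $D$-uniform intersecting family with covering number $b$; see \cite{FOT2}. At the other end, estimating $c(k,1,k)$ is a problem of Erd\H os and Lov\'asz \cite{EL}. The results of Zakharov \cite{Z} and of Frankl, Wang, Yang and Zhang \cite{FWYZ} give $c(k,1,k)=k^k\exp(-k^{1/2+o(1)})$.

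For general $t$, Yao, Liu and Wang \cite{YLW} solved the case $s=t+2$ for large $n$. For $s=k$ and $t=k-d$, Frankl \cite{F26} proved $c(k,t,k)=\binom{k+d}d$ when $k\ge d^4$, and conjectured that a quadratic bound on $k$ suffices. Lu, Lu, Wang and Wu \cite{LLWW} confirmed this for $k>30d^2$ and asked for the true threshold. We know of no exact result with $t\ge2$ and $t+3\le s<k$.

In this paper we treat all $s$. Throughout,
$$d=k-t,\qquad D=d+1,\qquad r=s-t,\qquad 2\le r\le d.$$
We need two constructions.

\begin{con}\label{con1}
Let $q\in\{0,1,2\}$ and $W\subseteq M\subseteq[n]$ with $|M|=k+r$ and $|W|=t+2r-2q$. Set
$$\ma_q=\binom Mk\cup\Big\{F\in\binom{[n]}k:|F\cap M|\ge s,\ |F\cap W|\ge s-q\Big\}.$$
This family is $t$-intersecting, and $\tau_t(\ma_q)\ge\tau_t\big(\binom Mk\big)=s$. The number of $s$-subsets of $M$ with at least $s-q$ points in $W$ is
$$g_q=\sum_{p=0}^q\binom{t+2r-2q}{r-q-p}\binom{d-r+2q}{q-p}.$$
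Put $g=\max\{g_0,g_1,g_2\}$, so that $\max_q|\ma_q|\sim g\binom{n-s}{k-s}$ as $n\to\infty$.
\end{con}

\begin{con}\label{con2}
Let $W\in\binom{[n]}t$. For $y\in W$ let $\mh_y\subseteq\binom{[n]\bs W}D$ be a possibly empty intersecting family. Suppose that $|H\cap H'|\ge2$ whenever $H\in\mh_y$, $H'\in\mh_{y'}$ and $y\ne y'$, and that $\mh=\bigcup_y\mh_y$ has covering number $r$. Set
$$\mf=\Big\{F\in\binom{[n]}k:W\subseteq F,\ F\text{ is a cover of }\mh\Big\}\cup\{(W\bs\{y\})\cup H:y\in W,\ H\in\mh_y\}.$$
If only one $\mh_y$ is non-empty, this is a $D$-uniform intersecting family with $t-1$ fixed points added to every member.
\end{con}

Our main results are the next two theorems. In both, $k_0$ is independent of $t$ and $s$.

\begin{thm}\label{main1}
There is a constant $k_0$ such that, if $k\ge k_0$ and $r\le d/4$, then
$$c(k,t,s)=\max\{g,\ p_r(D)\}=\max\{g,\ c(k-t+1,1,s-t+1)\}.$$
For sufficiently large $n$, every extremal family is given by Construction \ref{con1} or \ref{con2}. If $g>p_r(D)$, it is given by Construction \ref{con1}, and $f(n,k,t,s)=\max_q|\ma_q|$.
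\end{thm}

\begin{thm}\label{main2}
Let $0<\varepsilon<1/2$, $k\ge k_0(\varepsilon)$ and $r>d/4$.
\begin{itemize}
\item[\rm(i)] If $g\ge D^r\exp(-d^{1/2-\varepsilon})$ and $n$ is sufficiently large, then $f(n,k,t,s)=\max_q|\ma_q|$, and every extremal family is given by Construction \ref{con1}.
\item[\rm(ii)] If $g<D^r\exp(-d^{1/2-\varepsilon})$, then
$$D^r\exp(-50\sqrt{D\log D})\le c(k,t,s)<D^r\exp(-d^{1/2-\varepsilon}).$$
\end{itemize}
\end{thm}

When $r$ is fixed or grows moderately, a polynomial bound on $n$ is enough.

\begin{thm}\label{main3}
There is an absolute constant $C$ such that, if $k\ge Cr^3$ and $n\ge CkD^3$, then every extremal family is given by Construction \ref{con1} or \ref{con2}, and by Construction \ref{con1} if $g\ge4D^r$.
\end{thm}

Taking $s=k$ locates the threshold asked for in \cite{LLWW}.

\begin{cor}\label{crit}
Let $0<\varepsilon<1/2$, and let $d$ be sufficiently large.
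\begin{itemize}
\item[\rm(i)] If $k\ge d^2/e-d^{3/2-\varepsilon}$, then $c(k,k-d,k)=\binom{k+d}d$, and this is attained only by the family of all $k$-subsets of a $(k+d)$-set.
\item[\rm(ii)] If $d<k\le d^2/e-d^{3/2+\varepsilon}$, then $c(k,k-d,k)=d^d\exp(-d^{1/2+o(1)})$, and this exceeds $\binom{k+d}d$.
\end{itemize}
\end{cor}

All four types occur. Fix $r\ge7$, and let $d\to\infty$ with $t/d\to\lambda$. After division by $d^r$, the numbers $p_r(D),g_2,g_1,g_0$ tend to
$$1,\qquad\frac{\lambda^{r-2}}{2(r-2)!},\qquad\frac{\lambda^{r-1}}{(r-1)!},\qquad\frac{\lambda^r}{r!}.$$
Each is largest in turn, with transitions at $(2(r-2)!)^{1/(r-2)}<(r-1)/2<r$.

The proof shows that $\ma_q$ is needed only when $2q\le r$. For $r=2$ this leaves the three types found in \cite{YLW}. For $r=3$ we have $p_3(D)=d^3+3d$ when $D\ge9$ by \cite{FOT1}, so for all large $k$,
$$c(k,t,t+3)=\max\Big\{d^3+3d,\ (d-1)\binom{t+4}2+t+4,\ \binom{t+6}3\Big\}.$$
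We do not determine $p_r(D)$ in general, nor the exact value in Theorem \ref{main2}(ii). Both are open already for $t=1$.

The paper is organized as follows. In Section \ref{S2} we show that, if a maximal family has many minimum $t$-covers, then almost all of them lie on one Hamming sphere. In Section \ref{S3} we recover the family from the centre of that sphere. The main results are proved in Section \ref{S4}. Two lemmas concerning constructions are verified in Section \ref{S5}.

\section{Minimal $t$-covers and Hamming spheres}\label{S2}

In Sections \ref{S2} and \ref{S3}, $n\ge2k$ and $\mf\subseteq\binom{[n]}k$ is a maximal $t$-intersecting family with $\tau_t(\mf)\ge s$. Note that $B$ is a $t$-cover if and only if $|F\bs B|\le d$ for all $F\in\mf$. For $0\le j\le d-r$, let $\mb_j$ be the family of inclusion-minimal $t$-covers of size $s+j$, and put $\mt=\mb_0$. The next lemma is standard; see for example \cite{WL}.

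\begin{lem}\label{basis}
The family $\bigcup_j\mb_j$ is $t$-intersecting, and each $F\in\mf$ contains one of its members.
\end{lem}
\begin{proof}
Let $B,B'$ be two members, and extend $B$ to a $k$-set $F$ with $F\cap B'=B\cap B'$. By maximality $F\in\mf$, so $|B\cap B'|\ge t$. The second assertion holds because each member of $\mf$ is a $t$-cover.
\end{proof}

Write $p_b=p_b(D)$, with $p_0=1$. The following lemma is proved in Section \ref{S5}.

\begin{lem}\label{smooth}
We have $p_b\le Dp_{b-1}$ for $1\le b\le D$, and $p_b\ge(D-b+1)p_{b-1}$ for $1\le b\le D/2$.
\end{lem}

\subsection{The number of minimal $t$-covers on a sphere}

The \emph{sphere} with centre $S\subseteq[n]$ and radius $m$ consists of the sets $B$ with $|B\sd S|=m$. Fix $j$ and put $\rho=r+j\le d$. For $a+b\le\rho$ define
$$N(a,b)=\max_{S\subseteq[n]}|\{B\in\mb_j:|S\bs B|=a,\ |B\bs S|=b\}|.$$
Since $\mb_j$ is uniform, all of its members on a given sphere have the same pair $(a,b)$.

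If $j=0$ and $D\ge8$, put $P_0=1$ and $P_m=\max\{p_m,\frac34DP_{m-1}\}$. Otherwise put $P_m=D^m$. By Lemma \ref{smooth},
\begin{equation}\label{Pratio}
\tfrac34DP_{m-1}\le P_m\le DP_{m-1}.
\end{equation}
For $j=0$ the same lemma gives
\begin{equation}\label{Plow}
P_r\ge(d-r)^r,\qquad\text{and}\qquad P_r=p_r\ \text{ if }r\le d/4.
\end{equation}

The first estimate uses the branching argument of Erd\H os and Lov\'asz \cite{EL}.

\begin{lem}\label{branch}
$N(0,b)\le P_b$.
\end{lem}
\begin{proof}
We use induction on $b$. Let $b\ge1$, and suppose $S\subseteq B$ and $|B\bs S|=b$ for some $B\in\mb_j$. Then $S$ is not a $t$-cover, so $|F\bs S|\ge D$ for some $F\in\mf$. Every $t$-cover meets a fixed $D$-subset of $F\bs S$. This gives $N(0,b)\le D^b$.

Now let $j=0$ and $D\ge8$. If $|F\bs S|\ge D+1$ for some $F$, then every $t$-cover contains two points of a fixed $(D+1)$-subset of $F\bs S$. Hence at most $\binom{D+1}2P_{b-2}\le P_b$ members of $\mt$ contain $S$.

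Otherwise consider the $D$-uniform intersecting family $\mh=\{F\bs S:F\in\mf,\ |F\cap S|=t-1\}$. A set $S\cup Q$ is a $t$-cover of $\mf$ exactly when $Q$ is a cover of $\mh$. So $\mh$ has covering number $b$, and at most $p_b$ members of $\mt$ contain $S$.
\end{proof}

Set
$$G=\max\Big\{P_\rho,\binom{t+2\rho}\rho\Big\},\qquad\Lambda=\frac14\max\Big\{D,\frac td\Big\},\qquad\Gamma_m=G\Lambda^{m-\rho}.$$
Choose the real number $x\ge t+\rho$ with $\binom{x+\rho}\rho=G$, and put $E_m=\binom{x+m}m$. The ratios $E_m/E_{m-1}=1+x/m$ decrease with $m$. Also $1+x/\rho\ge t/d$ and $1+x/\rho\ge G^{1/\rho}/e\ge D/4$. Hence, for $1\le m\le\rho$,
\begin{equation}\label{E1}
E_m\ge\Lambda E_{m-1}\ge\tfrac14DE_{m-1},\qquad E_m\ge(\tfrac34D)^m,\qquad\max\{E_m,P_m\}\le\Gamma_m.
\end{equation}
For the bound on $P_m$, use \eqref{Pratio} if $t/d\le D$, and $P_m\le D^m\le E_m$ otherwise. The last two inequalities in \eqref{E1} also hold for $m=0$.

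Put $\eta=0.73$ and $\theta=0.98$, so that $1/\sqrt2<\eta<\frac34\theta$. From $E_aE_b\le\binom{a+b}aE_{a+b}$ we get
\begin{equation}\label{E2}
E_a(\eta D)^b\le(a+b)^a\theta^bE_{a+b}.
\end{equation}

The condition $\tau_t(\mf)\ge s$ will also be applied to sets $S$ that are not contained in the covers being counted. If $|S|<s$, there are $F\in\mf$ and a $D$-set $Z\subseteq F\bs S$. Every $t$-cover $B$ omits at most $d$ points of $F$, and therefore
\begin{equation}\label{key}
|B\cap Z|\ge1+|(S\bs B)\cap F|.
\end{equation}

\begin{lem}\label{rec}
Let $a+b\le\rho$.
\begin{itemize}
\item[\rm(i)] $N(a,b)/E_a$ is non-increasing in $a$. In particular, $N(a,b)\le E_aD^b$.
\item[\rm(ii)] If $b>a+j$, then $N(a,b)\le\frac{(3D)^{a+1}}{(a+1)!}\max_{a'\le a}N(a',b-1-a')$.
\item[\rm(iii)] $N(a,b)\le200^a\big(P_{a+b}+\eta^{-a-j}E_a(\eta D)^b\big)$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $N(a,b)>0$. Let $S$ attain it, so that $|S|=t+\rho+a-b$.

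(i) Counting pairs $(B,y)$ with $y\in S\bs B$ gives $aN(a,b)\le|S|N(a-1,b)$, and $|S|\le x+a$.

(ii) Here $|S|<s$. Take $F,Z$ as in \eqref{key} and put $X=S\bs F$. Every set $B$ that we count satisfies $X\subseteq(S\bs B)\cup(B\bs F)$, so $|X|\le a+\rho\le2D$. By \eqref{key}, $B\sd S$ contains an $(a+1)$-subset $A$ of $X\cup Z$. Then $B$ is at distance $b-1$ from $S\sd A$, and omits at most $a$ points of $S\sd A$. There are at most $\binom{3D}{a+1}$ choices for $A$.

(iii) If $a=0$ or $b\le a+j$, use Lemma \ref{branch} or (i). Otherwise take $X,Z$ as in (ii). Each $B$ omits a point of $X$ or contains two points of $Z$, so
$$N(a,b)\le2DN(a-1,b)+\tfrac12D^2N(a,b-2).$$
By induction on $a+b$, \eqref{Pratio} and \eqref{E1}, the two terms are at most $8/200$ and $1/(2\eta^2)<0.94$ times the asserted bound, respectively.
\end{proof}

\begin{prop}\label{sphere}
There is an absolute constant $K$ such that every sphere of radius $m\le\rho$ contains at most $K4^j\Gamma_m$ members of $\mb_j$.
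\end{prop}
\begin{proof}
We bound $N(a,b)$ by induction on $m=a+b$. If $b\le j$, then $N(a,b)\le E_aD^b\le4^j\Gamma_m$.

Suppose $j<b\le a+j+1$, and put $u=b-j-1\le a$. Lemma \ref{rec}(i), (ii) and \eqref{E1} give
$$N(u,b)\le\frac{(3D)^{u+1}}{(u+1)!}\max_{a'\le u}E_{a'}D^{b-1-a'}\le\frac{12^{u+1}}{(u+1)!}E_uD^b.$$
Hence
$$N(a,b)\le\frac{E_a}{E_u}N(u,b)\le\frac{48^{u+1}}{(u+1)!}4^j\Gamma_m\le e^{48}4^j\Gamma_m.$$

Suppose $b>a+j+1$. If $a<32$, the bound follows from Lemma \ref{rec}(iii) and \eqref{E2}, since $(a+b)^a\theta^b$ is bounded. If $a\ge32$, then Lemma \ref{rec}(ii) and induction give
$$N(a,b)\le\frac{(3D)^{a+1}}{(a+1)!}K4^j\Gamma_{m-a-1}\le\frac{12^{a+1}}{(a+1)!}K4^j\Gamma_m\le K4^j\Gamma_m.\qedhere$$
\end{proof}

\subsection{Concentration on one sphere}

A non-empty family $\ma$ is \emph{$R$-spread} if every set $A$ lies in at most $R^{-|A|}|\ma|$ of its members. We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, in Tao's sharpened form as applied in \cite[Sections 2 and 3]{KZ}.

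\begin{thm}\label{spread}
Let $\ma\subseteq2^{[n]}$ be an $R$-spread family of sets of size at most $m$, where $R>2^{11}\log_2(2m)$. A uniformly random subset of $[n]$ contains a member of $\ma$ with probability greater than $1/2$.
\end{thm}

Applying this to a random set and its complement shows that any two such families have a pair of disjoint members. The next proof adapts the spread approximation of Kupavskii and Zakharov \cite{KZ}, with centres of spheres in place of kernels.

\begin{lem}\label{conc}
Let $R=2^{13}\log_2(4\rho)$, $\Lambda\ge2R^5$ and $V>0$. Suppose that $\mg\subseteq2^{[n]}$ satisfies $|B\sd B'|\le2\rho$ for all $B,B'\in\mg$, and that every sphere of radius $m\le\rho$ contains at most $V\Lambda^{m-\rho}$ members of $\mg$. Then some sphere of radius $\rho$ contains all but at most $4VR^5/\Lambda$ members of $\mg$.
\end{lem}
\begin{proof}
Put $\mg_1=\mg$. While $\mg_l\ne\emptyset$, choose a centre $S_l$ and a radius $m_l$ maximizing
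$$v_l=R^{-m_l}|\mathcal P_l|,\qquad\text{where }\mathcal P_l=\{B\in\mg_l:|B\sd S_l|=m_l\},$$
and put $\mg_{l+1}=\mg_l\bs\mathcal P_l$.

The sets $B\in\mathcal P_l$ with $A\subseteq B\sd S_l$ lie on the sphere of radius $m_l-|A|$ about $S_l\sd A$. By maximality, $\ma_l=\{B\sd S_l:B\in\mathcal P_l\}$ is therefore $R$-spread. In particular, two of its members share at most $m_l/2$ points, which gives $m_l\le2\rho$.

We claim that, for all $l,l'$, possibly equal,
\begin{equation}\label{dist}
m_l+m_{l'}+\tfrac12|S_l\sd S_{l'}|\le2\rho.
\end{equation}
Put $\Sigma=S_l\sd S_{l'}$. By Markov's inequality, at least half the members of $\ma_l$ meet $\Sigma$ in at most $2|\Sigma|/R$ points. They form an $(R/2)$-spread family, and the same holds for $\ma_{l'}$. Choose disjoint sets $A,A'$ from these two subfamilies. The corresponding members of $\mg$ are at distance
$$|\Sigma\sd(A\cup A')|\ge m_l+m_{l'}+(1-8/R)|\Sigma|,$$
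which proves \eqref{dist}.

Put $V_u=VR^{-\rho}(R/\Lambda)^u$. By \eqref{dist} we have $m_l\le\rho$, and so $v_l\le V_{\rho-m_l}$. Say that $l$ has class $u\ge0$ if $V_{u+1}<v_l\le V_u$. In that case $m_l\ge\rho-u$.

Let $l$ be the first index of class $u$. By \eqref{dist}, all centres of class $u$ are within distance $4u$ of $S_l$. Thus all pieces $\mathcal P_{l'}$ of class $u$ lie in $\mg_l$, within distance $\rho+4u$ of $S_l$. Their total size is at most
$$\sum_{m\le\rho+4u}v_lR^m\le2V(R^5/\Lambda)^u.$$
The sum over $u\ge1$ is at most $4VR^5/\Lambda$. The pieces of class $0$ have radius $\rho$ and a common centre.
\end{proof}

We have $\rho\le d<4\Lambda$ and $t\le16\Lambda^2$. So $\Lambda\to\infty$ and $R^5/\Lambda\to0$ as $k\to\infty$, uniformly in all other parameters. Lemma \ref{basis}, Proposition \ref{sphere} and Lemma \ref{conc} now give the following.

\begin{cor}\label{one}
For large $k$ we have $|\mb_j|\le2K4^jG$. For $j=0$, some sphere of radius $r$ contains all but $o(G)$ members of $\mt$, uniformly as $k\to\infty$.
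\end{cor}

\section{$t$-intersecting families with many minimum $t$-covers}\label{S3}

In this section $j=0$, so that $G=\max\{P_r,g_0\}$.

\begin{prop}\label{structure}
There is a constant $\delta\in(0,1/2)$ with the following property. If $k\ge1/\delta$ and
\begin{equation}\label{hyp}
|\mt|\ge\max\{(1-\delta D^{-2})g,\ (1-\delta)P_r\},
\end{equation}
then one of the following holds.
\begin{itemize}
\item[\rm(i)] $\mf$ is given by Construction \ref{con1}, with $2q\le r$.
\item[\rm(ii)] $\mf$ is given by Construction \ref{con2}, and $|\mt|\le2P_r$. If $r\le d/4$, then $|\mt|\le p_r$.
\end{itemize}
\end{prop}

Suppose that this fails, and take a sequence of counterexamples with $\delta\to0$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

By Corollary \ref{one}, there is a set $W$ such that $\mt^*=\{T\in\mt:|T\sd W|=r\}$ satisfies
\begin{equation}\label{big}
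|\mt^*|=(1-o(1))|\mt|\ge(1-o(1))\max\{g,P_r\}\ge G/2.
\end{equation}
The numbers $i=|W\bs T|$ and $q=|T\bs W|$ are the same for all $T\in\mt^*$. They satisfy
$$i+q=r,\qquad w:=|W|=t+2i.$$

Define the \emph{level} of $F\in\mf$ by $h(F)=|W\bs F|-i$, so that $|F\bs W|=d-i+h(F)$. Write a member of $\mt^*$ as $T=(W\bs Y)\cup Q$, where $Y=W\bs T$ and $Q=T\bs W$. The inequality $|T\cap F|\ge t$ becomes
\begin{equation}\label{level}
|Y\bs F|+|Q\cap F|\ge h(F).
\end{equation}
In particular $h(F)\le r$.

\begin{cl}\label{bounded}
All levels are at most an absolute constant, and some level is at least $\min\{i+1,q\}$ if $q\ge1$.
\end{cl}
\begin{proof}
Let $h=h(F)\ge1$. By \eqref{level}, $T\sd W$ contains $h$ points of $F\sd W$, a set of size $d+2h\le3D$. Once these points are chosen, $T$ lies on a fixed sphere of radius $r-h$. Proposition \ref{sphere} gives
$$G/2\le\binom{3D}hK\Gamma_{r-h}\le KG\,12^h/h!,$$
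so $h$ is bounded.

If $q>i$, then $|W|<s$. So some $F$ has $|F\cap W|<t$, that is, $h(F)\ge i+1$. If $1\le q\le i$, delete $i-q+1$ points from $W$ to obtain an $(s-1)$-set. A member of $\mf$ meeting this set in fewer than $t$ points has level at least $q$.
\end{proof}

We distinguish three cases.

\subsection{The case $i=0$}

Here $|W|=t$, and $|\mt^*|\le P_r$ by Lemma \ref{branch}. Hence $|\mt|\le2P_r$. Also $D^r\ge G/2\ge\Lambda^r/2$, so $D\to\infty$.

If some $F$ has level at least $2$, then every $T\in\mt^*$ contains two points of a fixed $(D+1)$-subset of $F\bs W$. This gives
$$|\mt^*|\le\binom{D+1}2P_{r-2}\le(8/9+o(1))P_r,$$
contrary to \eqref{big}. So $|F\cap W|\ge t-1$ for all $F\in\mf$.

Put $\mh_y=\{F\bs W:F\in\mf,\ y\notin F\}$ for $y\in W$. These families have the intersection properties required in Construction \ref{con2}. Their union has covering number $r$, because $\tau_t(\mf)\ge s$ and $\mt^*\neq\emptyset$. By maximality, $\mf$ is the family given by that construction.

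Suppose that $r\le d/4$ and that some $T_1\in\mt$ does not contain $W$. By Lemma \ref{basis}, every $T\in\mt^*$ meets a fixed $(r+1)$-subset of $T_1\bs W$. Then $|\mt^*|\le(r+1)P_{r-1}\le P_r/2$, contrary to \eqref{big}. Thus $|\mt|=|\mt^*|\le P_r=p_r$ when $r\le d/4$, and (ii) holds.

\subsection{The case $1\le i<q$}

We show that this case does not occur. By Claim \ref{bounded} we may take $i$ constant. Put $\ell=\lfloor q/(i+1)\rfloor\ge1$. For $0\le u\le\ell$, let $\mu_u$ be the largest number of members of $\mt^*$ that contain a given $u(i+1)$-set $A$ disjoint from $W$. By Lemma \ref{branch},
$$\mu_\ell\le\binom wiD^{q-\ell(i+1)}.$$

If $u<\ell$, then $|W\cup A|<s$, and we may apply \eqref{key} to $S=W\cup A$. Each $T\in\mt^*$ containing $A$ either contains $i+1$ points of $Z$, or omits a point of $W\bs F$. By Claim \ref{bounded}, $|W\bs F|=O(1)$. Hence
$$\mu_u\le\binom D{i+1}\mu_{u+1}+O\big(N(i-1,q-u(i+1))\big).$$
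Since $\binom D{i+1}\le(\eta D)^{i+1}$, the error terms contribute to $\mu_0=|\mt^*|$ at most a constant times
$$\sum_{b=1}^q(\eta D)^{q-b}N(i-1,b)=O\Big(\sum_{b=1}^q\theta^{q-b}P_{r-1}+qE_{i-1}(\eta D)^q\Big)=O(\Gamma_{r-1})=o(G).$$
Here we used Lemma \ref{rec}(iii), \eqref{Pratio} and \eqref{E2}. So \eqref{big} yields
\begin{equation}\label{middle}
\binom wi\frac{D^q}{((i+1)!)^\ell}\ge(1-o(1))\max\{g,P_r\}.
\end{equation}

As $\binom wi\le E_i$, the left side is $O(E_i(\eta D)^q)=O(r^i\theta^qG)$. Thus $r$ is bounded, and we take it constant. Now \eqref{middle} gives $t^iD^q=\Omega(\max\{t^r,D^r\})$. So $t,D\to\infty$, and we may assume that $t/D\to\lambda\in(0,\infty)$. Dividing \eqref{middle} by $D^r$, and using \eqref{Plow} and $g\ge g_1$, we obtain
\begin{equation}\label{lambda}
\frac{\lambda^i}{i!\,((i+1)!)^\ell}\ge\max\Big\{1,\frac{\lambda^{r-1}}{(r-1)!}\Big\}.
\end{equation}

Let $\phi(m)=(m!)^{1/m}$. Recall that $\phi(m)$ increases and $\phi(m)/m$ decreases. From $q<(\ell+1)(i+1)$ we get $r-1\le(2\ell+1)i$, and so
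$$\phi(r-1)\le\tfrac{2\ell+1}3\phi(3i)\le2^{\ell-1}\phi(3i).$$
We also have $(3i)!<(i!\,(i+1)!)^3$, by induction from $6<8$ using $3i+3\le(i+1)(i+2)$. Together with $2^i\le(i+1)!$, this gives $\phi(r-1)^i<i!\,((i+1)!)^\ell$. For $z=\lambda/\phi(r-1)$, inequality \eqref{lambda} now implies $z^i>\max\{1,z^{r-1}\}$. This is impossible, since $i\le r-1$.

\subsection{The case $q\le i$}

By Claim \ref{bounded} we may take $q$ constant. Put $L=\binom wi\le E_i$. Since $\Lambda^r/2\le|\mt^*|\le LD^q$, we have $L=\Omega(\Lambda^i)$. As $L\le(ew/i)^i$, this gives $w=\Omega(i\Lambda)$. Hence $r\le2i=o(t)$ and $i^2=O(w)$. A uniformly random $i$-subset of $W$ avoids any given $6i$ points with probability at least $(1-12i/w)^i$. So there is a constant $\kappa>0$ such that
\begin{equation}\label{avoid}
\text{any set of at most $6i$ points is disjoint from at least $\kappa L$ members of }\tbinom Wi.
\end{equation}
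Note that $|W\bs F|\le i+r\le3i$ for all $F\in\mf$.

Suppose $q=0$. A member of positive level would give $|\mt^*|\le(1-\kappa)g_0$ by \eqref{level} and \eqref{avoid}, contrary to \eqref{big}. So $|F\cap W|\ge s$ for all $F\in\mf$, and $\mf=\ma_0$ by maximality.

From now on $q\ge1$. For $Y\subseteq W$ put
$$\mt(Y)=\{T\bs W:T\in\mt,\ W\bs T=Y\}.$$
Let $\Delta=d-r+2q$ and $\Delta^*=\max_{F\in\mf}|F\bs W|$. By Claim \ref{bounded}, $\Delta\le\Delta^*\le\Delta+O(1)$. Once $T\cap W$ is fixed, the branching in Lemma \ref{branch} uses only points of the sets $F\bs W$. Therefore
\begin{equation}\label{fibre}
|\mt(Y)|\le(\Delta^*)^{q-p}\qquad\text{if }|Y|=i-p,\ 0\le p\le q.
\end{equation}
In particular $G/2\le L(\Delta^*)^q\le G(\Delta^*/\Lambda)^q$, so $d-r\to\infty$.

Call $Y\in\binom Wi$ \emph{good} if $|F\cap(W\bs Y)|\le t-q$ for some $F\in\mf$, and \emph{bad} otherwise. For good $Y$ we have $\mt(Y)\subseteq\binom{F\bs W}q$, and so
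\begin{equation}\label{good}
|\mt(Y)|\le\binom{\Delta^*}q=(1+o(1))\binom\Delta q.
\end{equation}

\begin{cl}\label{fewbad}
There are $o(L)$ bad sets, and none if $q=1$.
\end{cl}
\begin{proof}
Generate a uniformly random $Y$ by choosing a set $Y_0$ of $i-q+1$ points and then $q-1$ further points. Since $|W\bs Y_0|=s-1$, some $F\in\mf$, depending only on $Y_0$, meets $W\bs Y_0$ in at most $t-1$ points. If the further points all lie in $F$, then $Y$ is good. This fails with probability at most $3i(q-1)/(w-i)=o(1)$.
\end{proof}

For $0\le p\le r$ put $\beta_p=\binom{t+2r-2p}{r-p}\binom{d-r+2p}p$. Then $\beta_q=L\binom\Delta q$, and $\beta_p\le g_p$ for $p\le2$. By \eqref{fibre}, \eqref{good} and Claim \ref{fewbad},
\begin{equation}\label{beta}
|\mt^*|\le(1+o(1))\beta_q.
\end{equation}

\begin{cl}\label{smallq}
We have $q\le2$. If $q=2$, then $r\ge5$ and $r^iD^2=o(L)$.
\end{cl}
\begin{proof}
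Since $r=o(t)$ and $d-r\to\infty$,
$$\frac{\beta_p}{\beta_{p-1}}=(1+o(1))\frac{(r-p+1)(d-r)}{pt}\qquad(1\le p\le q).$$
Suppose $q\ge3$. By \eqref{big} and \eqref{beta}, $\beta_q\ge(1-o(1))\beta_2$. Hence $t\le(1+o(1))(r-2)(d-r)/3$, and so $w\le0.34(r-2)(d-r)$. Using $(r-2)^i/i!\le e^{r-2}$ and $0.34e<1$, we get
$$\beta_q\le\frac{w^i\Delta^q}{i!\,q!}\le(1+o(1))\frac{e^{q-2}}{q!}(d-r)^r<\frac12P_r.$$
This contradicts \eqref{big} and \eqref{beta}.

Suppose $q=2$. Comparison with $\beta_1$ gives $w\le(1+o(1))(r-1)(d-r)/2$. If $r=4$, then $\beta_2\le(9/16+o(1))(d-r)^4$, again a contradiction. So $r\ge5$.

Next, $(ew/i)^i\ge L\ge G/(2D^2)=\Omega((3D/4)^i)$. If $r\to\infty$, this gives $3D/4\le(e/2+o(1))(d-r)$, whence $r\le D/2$. If $r$ is bounded, then $r/D\to0$. In both cases
$$\frac{r^iD^2}L=O\Big(r^2\Big(\frac{4r}{3D}\Big)^{r-4}\Big)=o(1).\qedhere$$
\end{proof}

\begin{cl}\label{clean}
Every level is at most $q$, and $|W\bs T|\le i$ for all $T\in\mt$.
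\end{cl}
\begin{proof}
As $q\le2$, \eqref{big} gives $|\mt^*|\ge(1-o(1))\beta_q$. By \eqref{fibre}, \eqref{good} and Claim \ref{fewbad}, it is therefore impossible that $|\mt(Y)|=O(\Delta^{q-1})$ for $\kappa L$ sets $Y\in\binom Wi$.

If $h(F)>q$, then \eqref{level} shows that $\mt(Y)=\emptyset$ for every $i$-set $Y\subseteq F\cap W$. This is excluded by \eqref{avoid}.

Suppose that $T_1\in\mt$ has $|W\bs T_1|=i+h$ with $h\ge1$, so that $|T_1\bs W|=q+h$. By Lemma \ref{basis}, $h\le r$. The same lemma shows that, for every $i$-set $Y\subseteq T_1\cap W$, each $Q\in\mt(Y)$ contains $h$ points of $T_1\bs W$. So $Q$ meets a fixed $(q+1)$-subset of $T_1\bs W$. Branching as in \eqref{fibre} gives $|\mt(Y)|\le(q+1)(\Delta^*)^{q-1}$. This too is excluded by \eqref{avoid}.
\end{proof}

Thus $\Delta^*=\Delta$. We now improve Claim \ref{fewbad} for $q=2$. If $Y_0\in\binom W{i-1}$ and $|F\cap(W\bs Y_0)|<t$, then $h(F)+|Y_0\cap F|\ge i+1$. This forces $h(F)=2$ and $Y_0\subseteq F$. Such an $F$ exists for every $Y_0$, so the $r$-uniform family $\{W\bs F:F\in\mf,\ h(F)=2\}$ has covering number at least $i$. Every bad set is a cover of this family, so branching shows that there are at most $r^i$ bad sets. By \eqref{fibre} and Claim \ref{smallq},
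\begin{equation}\label{badtotal}
\sum_{Y\text{ bad}}|\mt(Y)|=o(L).
\end{equation}
For $q=1$ this sum is empty.

Fix $F_1\in\mf$ of level $q$, and put $M=W\cup F_1$. Then $|M\bs W|=\Delta$ and $|M|=k+r$.

\begin{cl}\label{inside}
Every member of $\mf$ of positive level is contained in $M$.
\end{cl}
\begin{proof}
Suppose that $F_2\not\subseteq M$ has level $h\ge1$. Since $|F_2\bs W|=\Delta-q+h$, at least $q-h+1$ points of $M\bs W$ lie outside $F_2$. So some $q$-subset of $M\bs W$ meets $F_2$ in fewer than $h$ points. By \eqref{level}, every $i$-set $Y\subseteq W\cap F_1\cap F_2$ satisfies $|\mt(Y)|\le\binom\Delta q-1$. There are at least $\kappa L$ such sets, and they are good.

For $1\le p\le q$ we have $\Delta^{q-p}=\binom\Delta{q-p}$. So Claim \ref{clean}, \eqref{fibre}, \eqref{good} and \eqref{badtotal} give
$$|\mt|\le\sum_{p=0}^q\binom w{i-p}\binom\Delta{q-p}-\kappa L+o(L)\le g-\frac{\kappa L}2.$$
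But $L\ge|\mt^*|/D^2\ge g/(2D^2)$. This contradicts \eqref{hyp}, as $\delta\to0$.
\end{proof}

Finally, let $h(F)\le0$, that is, $|F\cap W|\ge t+i=s-q$. By Claim \ref{inside}, $F\cap M$ meets every member of positive level in at least $t$ points. It meets every other member in at least $2(t+i)-w=t$ points of $W$. Hence $F\cap M$ is a $t$-cover, and $|F\cap M|\ge s$. Therefore $\mf\subseteq\ma_q$, and equality holds by maximality. So (i) holds, which completes the proof of Proposition \ref{structure}.\qed

\section{Proofs of the main results}\label{S4}

The following lemma is proved in Section \ref{S5}. Note that extremal families are maximal, since adding a set cannot decrease $\tau_t$.

\begin{lem}\label{lower}
The following hold.
\begin{itemize}
\item[\rm(i)] The limit $c(k,t,s)$ exists. For sufficiently large $n$, every extremal family has $|\mt|=c(k,t,s)$.
\item[\rm(ii)] $c(k,t,s)\ge\max\{g,\ c(D,1,r+1)\}$.
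\item[\rm(iii)] $c(D,1,r+1)\ge D^{r-D}c(D,1,D)$, and $c(D,1,r+1)\ge p_r$ if $r\le D/2$.
\item[\rm(iv)] For $n\ge kD^3$, the ratio $f(n,k,t,s)/\binom{n-s}{k-s}$ is at least $\big(1-\frac{d^2}{n-s}\big)g$. If $r\le D/2$, it is also at least $\big(1-\frac{r^2}D-\frac{D^3}{n-s}\big)D^r$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $n$ be large and let $\mf$ be extremal. By Lemma \ref{lower},
$$|\mt|=c(k,t,s)\ge\max\{g,c(D,1,r+1)\}\ge\max\{g,p_r\}.$$
Since $P_r=p_r$, Proposition \ref{structure} applies. In its first alternative $c(k,t,s)\le g$, and in its second $c(k,t,s)\le p_r$. All the assertions follow.
\end{proof}

For Theorem \ref{main2} we need two results on the case $t=1$. The first is a special case of \cite[Theorem 1.2]{Z}. The second is used only for lower bounds.

\begin{thm}[\cite{Z}]\label{zak}
For $\varepsilon>0$, $D\ge D_0(\varepsilon)$ and $b\le D$, we have $p_b(D)\le D^b\exp(1-b^{3/2-\varepsilon}/D)$.
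\end{thm}

\begin{thm}[\cite{FWYZ}]\label{fwyz}
If $\log D\ge32$, then $c(D,1,D)\ge D^D\exp(-50\sqrt{D\log D})$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By Lemma \ref{lower} and Proposition \ref{structure}, if $c(k,t,s)>2P_r$, then $c(k,t,s)=g$ and every extremal family is given by Construction \ref{con1} for large $n$.

If $d$ is bounded in terms of $\varepsilon$ and $k$ is large, then $g>2D^r\ge2P_r$, and we are done. So let $d$ be large, and put $X=D^r\exp(-d^{1/2-\varepsilon})$. We have $P_r=\max_{0\le u\le r}(3D/4)^up_{r-u}$. Treating $u\ge r/2$ and $u<r/2$ separately, and using Theorem \ref{zak} and $r>d/4$, we obtain
$$P_r\le D^r\max\big\{(3/4)^{r/2},\ \exp\big(1-(r/2)^{3/2-\varepsilon/2}/D\big)\big\}<X/2.$$
If $g\ge X$, then $c(k,t,s)>2P_r$, and (i) follows. If $g<X$, then $c(k,t,s)\ge X$ would force $c(k,t,s)=g<X$. This proves the upper bound in (ii). The lower bound follows from Lemma \ref{lower}(ii), (iii) and Theorem \ref{fwyz}.
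\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Let $\delta$ be as in Proposition \ref{structure}, and take $C$ large in terms of $\delta$. Let $\mf$ be extremal, and put $J=\max\{g,D^r\}$.

Increasing $\rho$ by one multiplies $\binom{t+2\rho}\rho$ by at most $2(t+2)\le2k$. So Corollary \ref{one} gives $|\mb_j|\le2K(8k)^jJ$. By Lemma \ref{basis},
\begin{equation}\label{layers}
\frac{|\mf|}{\binom{n-s}{k-s}}\le|\mt|+\sum_{j\ge1}|\mb_j|\Big(\frac d{n-s}\Big)^j\le|\mt|+O\Big(\frac J{CD^2}\Big).
\end{equation}

If $d<4r^2/\delta$, then $k\ge Cr^3$ implies $t\ge rD$, and so $g\ge(t/r)^r\ge D^r$. If $d\ge4r^2/\delta$, the second bound in Lemma \ref{lower}(iv) is at least $(1-\delta/2)D^r$. In both cases, Lemma \ref{lower}(iv) and \eqref{layers} give
$$|\mt|\ge(1-\delta)J\qquad\text{and}\qquad|\mt|\ge g-O\Big(\frac J{CD^2}\Big).$$
The second inequality yields $|\mt|\ge(1-\delta D^{-2})g$ if $g\ge J/2$, and the first does so otherwise. Hence \eqref{hyp} holds, and Proposition \ref{structure} applies. If $g\ge4D^r$, then $|\mt|>2P_r$, which excludes its second alternative.
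\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{crit}]
Here $r=d$, each $\ma_q$ equals $\binom Mk$, and $g=\binom{k+d}d$ increases with $k$. For $k=d^2/e-y$ with $0\le y=o(d^2)$, Stirling's formula gives
$$\log(g/D^d)=-(e+o(1))\,y/d+O(\log d).$$
Taking $y=d^{3/2-\varepsilon}$ shows that $g\ge D^d\exp(-d^{1/2-\varepsilon/2})$ throughout the range in (i). So Theorem \ref{main2}(i) applies. Taking $y=d^{3/2+\varepsilon}$ shows that $g\le D^d\exp(-d^{1/2+\varepsilon})$ throughout the range in (ii). So Theorem \ref{main2}(ii) applies with any fixed value of its parameter, and its lower bound exceeds $g$.
\end{proof}

\section{Proofs of Lemmas \ref{smooth} and \ref{lower}}\label{S5}

\subsection{Proof of Lemma \ref{smooth}}

Let $\mh$ attain $p_b$. If a point $y$ lies in a minimum cover, then the members avoiding $y$ form an intersecting family with covering number $b-1$. So every point lies in at most $p_{b-1}$ minimum covers. Summing over the points of one member gives $p_b\le Dp_{b-1}$.

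For the lower bound we use the recursive step behind the construction of Erd\H os and Lov\'asz \cite{EL}; compare \cite{FOT2}. We have $p_1=D$. Suppose that $b\le D/2$ and $p_b\ge(D-b+1)p_{b-1}$. Then $p_b>bp_{b-1}$, so no $b$-set meets all minimum covers of $\mh$. For a non-empty set $U$ of new points, put
\begin{equation}\label{extend}
\mh^U=\mh\cup\{U\cup Q:Q\text{ is a minimum cover of }\mh\}.
\end{equation}
This family is intersecting. A cover of size $b$ would avoid $U$ and meet every $Q$, which is impossible. On the other hand, every set $Q\cup\{y\}$ with $y\in U$ is a cover. Thus $\mh^U$ has covering number $b+1$. Taking $|U|=D-b$ gives $p_{b+1}\ge(D-b)p_b$.\qed

\subsection{Proof of Lemma \ref{lower}}

Call a finite family $\mg$ \emph{admissible} if it is $t$-intersecting, its members have size at most $k$, and $\tau_t(\mg)\ge s$. If $\mg\subseteq2^{[n]}$ and $n\ge2k$, then the $k$-sets containing a member of $\mg$ form a $t$-intersecting family with $t$-covering number at least $s$. Indeed, for $|S|<s$, a member meeting $S$ in fewer than $t$ points can be extended to a $k$-set using points outside $S$.

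Suppose that $\mg$ has $N$ members of size $s$ and is supported on at most $s+v$ points. Counting the $k$-sets whose trace on the support is one of these members gives
\begin{equation}\label{gen}
f(n,k,t,s)\ge N\binom{n-s-v}{k-s}\ge\Big(1-\frac{vd}{n-s}\Big)N\binom{n-s}{k-s}.
\end{equation}

(i) For extremal $\mf$, the family $\bigcup_j\mb_j$ is admissible by Lemma \ref{basis}. Each of its members contains $t$ points of a fixed $F\in\mf$, so $|\mb_j|\le\binom ktD^{r+j}$ by Lemma \ref{branch}. Hence $|\mf|\le(|\mt|+o(1))\binom{n-s}{k-s}$ as $n\to\infty$. Together with \eqref{gen}, this shows that $c(k,t,s)$ exists and is the largest number of $s$-sets in an admissible family. Since $|\mt|$ is an integer, it equals $c(k,t,s)$ for large $n$.

(ii) Construction \ref{con1} gives $c(k,t,s)\ge g$. Now take a family admissible for $(D,1,r+1)$, and add $t-1$ new points to every member. A $t$-cover omitting $u$ of the new points meets every original member in at least $u+1$ points. Its remaining part is still a cover after any $u$ points are deleted, so it has at least $r+1+u$ other points. Its size is therefore at least $s$, and the new family is admissible for $(k,t,s)$.

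(iii) Let $\mathcal M$ be a $D$-uniform intersecting family with covering number $D$ and size $c(D,1,D)$. Any set $A$ with $|A|<D$ is disjoint from some member, and one point of that member lies in at least a $1/D$ fraction of the members containing $A$. Repeating this, we find a $(D-r)$-set $A$ contained in at least $D^{r-D}|\mathcal M|$ members. Identify all points of $A$. The resulting family is intersecting and has covering number at least $D-(|A|-1)=r+1$. The members containing $A$ become distinct $(r+1)$-sets. This proves the first inequality. For the second, use \eqref{extend} with $b=r$ and $|U|=1$.

(iv) For the first bound, apply \eqref{gen} with $v=d$ to $\binom Mk$ together with the $g_q$ sets of size $s$ in Construction \ref{con1}.

For the second, we follow \cite{EL}. Take disjoint sets $U_1,\dots,U_{r+1}$ with $|U_u|=D-u+1$ for $u\le r$ and $|U_{r+1}|=1$. The sets
$$U_u\cup\{y_1,\dots,y_{u-1}\}\qquad(1\le u\le r+1,\ y_1\in U_1,\dots,y_{u-1}\in U_{u-1})$$
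form an intersecting family. An $r$-set misses some $U_u$ and contains none of $U_1,\dots,U_r$, so it is not a cover. At least $D(D-1)\cdots(D-r+1)\ge(1-r^2/D)D^r$ members have size $r+1$. Add $t-1$ points as in (ii), and apply \eqref{gen} with $v=rD$.\qed

\end{document}
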